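\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}

\title{Cut times of stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Dvoretzky, Erd\H{o}s and Kakutani showed that linear Brownian motion has no times of increase, and hence no cut times. Bertoin showed that symmetric stable processes have no times of increase either. We prove that their cut times nevertheless form a set of positive Hausdorff dimension, for every index $\alpha\in(0,2)$. More generally, we treat strictly stable processes in $\RR^d$ whose L\'evy density is comparable with the isotropic one. The probability that the process and an independent copy of its dual reach distance $R$ without meeting is asymptotic to a constant multiple of $R^{-\xi}$, the corresponding conditioned laws converge, and $\xi<\alpha$. The local cut times have dimension $1-\xi/\alpha$ and the cut points have dimension $\alpha-\xi$. On the line, the first of these strictly exceeds the dimension of the times of increase and decrease. It follows that linear Brownian motion is the only non-trivial strictly stable process whose cut times do not have positive dimension.
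\end{abstract}

\section{Introduction}

The subject of this paper is the set of times at which the path of a stable process separates into a past and a future that do not meet. We first make this precise.

Let $X=(X_t)_{t\ge0}$ be a c\`adl\`ag process in $\RR^d$. We call $t\in(a,b)$ a \emph{cut time on $[a,b]$} if
\[
\overline{X[a,s]}\cap\overline{X[u,b]}=\emptyset\qquad\text{whenever } a\le s<t<u\le b.
\]
The set of $t>0$ that are cut times on some interval is denoted by $\cC$. Its elements are the \emph{local cut times}, and the elements of $X(\cC)$ are the \emph{cut points}. Every jump time belongs to $\cC$, but there are only countably many of these. The question is whether $\cC$ is larger, and by how much. Before answering it, we recall what is known and collect the tools we shall use. Throughout, $\dim$ is Hausdorff dimension.

\subsection{Cut times and intersection exponents}

A cut time of a continuous real function is a time of increase or decrease, so $\cC$ is empty for linear Brownian motion by the theorem of Dvoretzky, Erd\H{o}s and Kakutani \cite{DEK}. In the plane, Burdzy \cite{Bur} proved that cut times exist. Lawler \cite{Law96} showed that in dimensions two and three they have dimension $1-\xi/2$, where $R^{-\xi}$ is the order of the probability that two independent Brownian paths reach distance $R$ without meeting. The planar value $\xi=5/4$ is due to Lawler, Schramm and Werner \cite{LSW}. For exact asymptotics and for the pair conditioned never to meet, see \cite{Law98,LV}.

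For stable processes of index $\alpha<2$, two sources of cut times are known besides the jumps. First, the isotropic process has no double points when $d\ge2\alpha$; see Taylor \cite{Tay}. Second, a process on the line may have \emph{times of increase}, that is, times $t$ such that $X_s\le X_t\le X_u$ for all $s\le t\le u$ close to $t$. Bertoin \cite{Ber94} proved that these exist if and only if $\rho:=\PP_0(X_1>0)$ exceeds $1/2$, and Marsalle \cite{Mar} showed that they then have dimension $2\rho-1$.

Neither source is available for a symmetric process on the line with $\alpha>1/2$. We know of no earlier result deciding whether such a process has uncountably many cut times. Nor do we know of a formula for $\dim\cC$ for any stable process that has double points and jumps in all directions.

\subsection{Stable processes and their path measures}

Write $|x|=\max_i|x_i|$, $B_r=(-r,r)^d$ and $A(r,R)=\{x:r<|x|<R\}$. A L\'evy process $X$ with laws $\PP_x$ is \emph{strictly $\alpha$-stable} if $(cX_{c^{-\alpha}t})_{t\ge0}$ under $\PP_x$ has law $\PP_{cx}$ for all $c>0$. Take $\alpha\in(0,2)$, and suppose that the L\'evy measure has a density $\nu$, homogeneous of degree $-d-\alpha$, such that
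\begin{equation}\label{nu}
\Lambda^{-1}|z|^{-d-\alpha}\le\nu(z)\le\Lambda|z|^{-d-\alpha},\qquad z\ne0,
\end{equation}
for some $\Lambda\ge1$. On the line this only says that there are jumps of both signs.

The dual process $\hat X$ has the increments of $-X$, and objects attached to it carry a hat. It also satisfies \eqref{nu}, so everything we prove for $X$ holds for $\hat X$. Let $X^{(i)}$ be the $i$-th coordinate, and put $\rho=\PP_0(X^{(1)}_1>0)$ and $\hat\rho=1-\rho$. The letters $c,C$ denote positive finite constants which may change from line to line and, unless we say otherwise, depend only on the law of $X$.

For open $D$, let $\tau_D=\inf\{t\ge0:X_t\notin D\}$. Any jump longer than $2R$ takes the process out of $B_R$, so
\begin{equation}\label{exit}
\EE_x[\tau_{B_R}]\le CR^\alpha .
\end{equation}
The following facts are taken from \cite{Wat}, \cite[Chapters III and VIII]{Ber96} and \cite{Rog}.

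\begin{proposition}\label{facts}
\begin{enumerate}
\item[(a)] Under $\PP_0$, $X_t$ has a continuous density $g_t(x)\le C\min(t^{-d/\alpha},t|x|^{-d-\alpha})$. It is strictly positive if $d=1$.
\item[(b)] Let $Y$ be one of the processes $\pm X^{(i)}$, started at $0$, and let $T$ be its first passage time over $1$. Then $\sup_{s<T}Y_s<1<Y_T$ almost surely. In particular $X$ leaves an open cube by a jump, and the closure of its earlier range lies inside the cube.
\item[(c)] Started from $x\in(0,1)$, the process $X^{(1)}$ leaves $(0,1)$ upwards with probability
\[
\frac{\Gamma(\alpha)}{\Gamma(\alpha\rho)\Gamma(\alpha\hat\rho)}\int_0^x t^{\alpha\hat\rho-1}(1-t)^{\alpha\rho-1}\,\dd t .
\]
\end{enumerate}
\end{proposition}

By a \emph{path} we mean a c\`adl\`ag function $w:[0,\ell]\to\RR^d$, with $0<\ell<\infty$, that is continuous at $\ell$. Its end point is $w_*$, and the closure of its range is the compact set $\cR(w)$. The concatenation $w'\oplus w''$ follows $w'$, jumps from $w'_*$ to $w''_0$, and then follows $w''$. Define measures on paths by
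\[
\bW_x=\int_0^\infty\PP_x\big((X_s)_{s\le t}\in\cdot\,\big)\,\dd t,\qquad \bW=\int_{\RR^d}\bW_x\,\dd x .
\]
By quasi-left-continuity, $\bW_x(\cR\subset D)=\EE_x[\tau_D]$ for open $D$. By duality, time reversal maps $\bW$ to $\hat\bW$. Finally, the compensation formula says that, for $F\ge0$,
\begin{equation}\label{split}
\bW_x\Big[\sum_{w=w'\oplus w''}F(w',w'')\Big]=\iint F(w',w'')\,\nu(w''_0-w'_*)\,\bW_x(\dd w')\,\bW(\dd w''),
\end{equation}
where the sum runs over the jump times of $w$.

\section{Main results}

From now on we work under the following assumption.

\begin{itemize}
\item[{\bf (A):}] $X$ is a strictly $\alpha$-stable process in $\RR^d$, with $d\ge1$ and $\alpha\in(0,2)$, which satisfies \eqref{nu}.
\end{itemize}

\noindent Seen from a fixed time, the future and the past of $X$ are independent copies of $X$ and $\hat X$. So let $X$ and $\hat X$ be independent under $\PP_{x,y}$, started from $x$ and $y$. Put $\cK_R=\overline{X[0,\tau_{B_R})}$, define $\hat\cK_R$ in the same way, and let
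\[
E_R=\{\cK_R\cap\hat\cK_R=\emptyset\}.
\]

\begin{theorem}\label{one}
Under (A) there is a number $\xi$ with
\begin{equation}\label{strict}
0\le\xi<2\alpha\min(\rho,\hat\rho)\le\alpha
\end{equation}
such that the following hold for all $x\ne y$.
\begin{enumerate}
\item[(a)] As $R\to\infty$, $R^\xi\,\PP_{x,y}(E_R)$ converges to a limit in $(0,\infty)$.
\item[(b)] Let $F$ be an event determined by the two paths strictly before they leave a fixed cube $B_a$ containing $x$ and $y$. Then $\PP_{x,y}(F\mid E_R)$ converges as $R\to\infty$.
\end{enumerate}
\end{theorem}

We call $\xi$ the \emph{intersection exponent}. Part (b) describes the pair conditioned never to meet. The exponent also gives the size of the cut set.

\begin{theorem}\label{two}
Under (A), almost surely, for every non-empty open interval $I\subset(0,\infty)$,
\[
\dim(\cC\cap I)=1-\frac{\xi}{\alpha}>0\qquad\text{and}\qquad\dim X(\cC\cap I)=\alpha-\xi .
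\]
\end{theorem}

The strict inequality in \eqref{strict} is what produces cut times in the symmetric case. Keeping the past and the future on opposite sides of a hyperplane then has probability of order $R^{-\alpha}$, which is exactly borderline. However, the two paths may also exchange sides, by jumping over one another, in any one of about $\log R$ annuli. This gains a factor $\log R$, and supermultiplicativity turns the gain into a power of $R$.

The passage from an intersection exponent to a dimension follows the general plan of Lawler \cite{Law96}. In place of his separation estimates we use surgery at jumps.

\section{Remarks on the case of the real line}

Let $d=1$. A time of increase or decrease is a local cut time. Indeed, almost surely $\sup_{[a,s]}X\ne\inf_{[u,b]}X$ for all rationals $a<s<u<b$, because $X_u-X_s$ has a density, and likewise for $-X$. By \cite{Ber94,Mar}, these times account for dimension $|2\rho-1|$. Theorems \ref{one} and \ref{two} give
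\[
\dim\cC>|2\rho-1| .
\]
Thus, in the sense of dimension, most cut times are not of this kind. In particular $\dim\cC>0$ for the Cauchy process, and for the symmetric processes with $\alpha\in(1,2)$, although these hit points and have continuous local times.

For $\alpha\in(1,2)$ there is a bound in the other direction. On $E_R$, each path avoids the starting point of the other. The probability of leaving $B_R$ before hitting a given point is $O(R^{1-\alpha})$, by the Cram\'er-type estimate of Kyprianou, Rivero and Satitkanitkul \cite{KRS} or the explicit formula of Profeta and Simon \cite{PS}. Hence $\xi\ge2(\alpha-1)$, and
\[
|2\rho-1|<\dim\cC\le\frac2\alpha-1,\qquad\alpha\in(1,2).
\]
The dimension therefore tends to zero as $\alpha\uparrow2$, in agreement with \cite{DEK}. We do not determine the exact value of $\xi$.

The one-dimensional result also settles the existence question for all strictly stable processes, with no condition on the L\'evy measure.

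\begin{corollary}
Let $Y$ be a non-constant strictly stable process in $\RR^d$ of index $\alpha\in(0,2]$. Its local cut times almost surely have positive dimension, unless $Y$ is a Brownian motion confined to a line, in which case there are none.
\end{corollary}

\begin{proof}
A cut time of a linear image of $Y$ is a cut time of $Y$. If $\alpha=2$, either $Y$ is confined to a line and \cite{DEK} applies, or some linear image is a planar Brownian motion and \cite{Law96} applies. If $\alpha<2$, take a non-constant real linear image. If it has jumps of both signs, use Theorem \ref{two}. Otherwise it is either strictly monotone, so that every time is a cut time, or it has $\alpha>1$ and jumps of one sign. In the last case $|2\rho-1|=2/\alpha-1>0$, and \cite{Ber94,Mar} apply.
\end{proof}

\section{Cram\'er-type estimates for pairs of paths and the proof of Theorem \ref{one}}

For measures $\mu,\hat\mu$ on paths and a closed set $K$, write
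\[
\mu[K]=\mu(\cR\cap K=\emptyset),\qquad\langle\mu,\hat\mu\rangle=(\mu\otimes\hat\mu)\big(\cR(w)\cap\cR(\hat w)=\emptyset\big).
\]
By Fubini's theorem, a bound on $\mu[K]$ that is uniform in $K$ can be applied to each member of a pair in turn. We use this repeatedly. The two families of measures that matter are
\[
\bV^R_x=R^{-\alpha}\,\bW_x(\,\cdot\,;\cR\subset B_R),\qquad
\bM_{r,R}=\Big(\frac rR\Big)^{\alpha}\int_{A(r,R)}|x|^{-d-\alpha}\,\bW_x\big(\,\cdot\,;\cR\subset A(r,R)\big)\,\dd x .
\]
Both are compatible with scaling, and both have total mass at most $C$ by \eqref{exit}. Note that $\bV^R_x[K]=R^{-\alpha}\EE_x[\tau_{B_R\setminus K}]$. For $R>1$, set
\[
p(R)=\langle\bM_{1,R},\hat\bM_{1,R}\rangle,\qquad q(R)=\sup_{|x|,|y|\le1}\langle\bV^R_x,\hat\bV^R_y\rangle .
\]
We have $p(R)>0$, since the two paths may stay in disjoint open subsets of the annulus.

\begin{proposition}\label{order}
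There is $\xi$ satisfying \eqref{strict} such that both $p(R)$ and $q(R)$ lie between $cR^{-\xi}$ and $CR^{-\xi}$ for all $R\ge2$.
\end{proposition}

The proof comes after four lemmas. We begin with the basic gluing inequality. Put $c_1=\Lambda^{-1}2^{-d-\alpha}$. If $|z|<R<|y|$, then $\nu(y-z)\ge c_1|y|^{-d-\alpha}$. A path that stays in $B_R$ and then jumps permanently outside $\overline{B}_R$ does so at a unique time. Hence \eqref{split} gives, for $r<R<T$,
\begin{equation}\label{glue}
\bM_{r,T}\ge c_1\,\bM_{r,R}\oplus\bM_{R,T},\qquad\bV^T_x\ge c_1\,\bV^R_x\oplus\bM_{R,T},
\end{equation}
where $\oplus$ denotes the image of the product measure under concatenation. Pieces that lie in different annuli cannot meet, so
\begin{equation}\label{super}
p(RS)\ge c_1^2\,p(R)\,p(S),\qquad R,S>1.
\end{equation}

The first lemma is a use of Dynkin's formula familiar from proofs of the boundary Harnack principle; see for example \cite{BKK}.

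\begin{lemma}\label{dynkin}
Let $0\le\gamma<\alpha$, let $|x|\le R/2$, let $K$ be closed, and put $\tau=\tau_{B_R\setminus K}$. Then
\begin{align}
\EE_x\big[(|X_\tau|/R)^\gamma;\,X_\tau\notin B_R\big]&\le C_\gamma\bV^R_x[K],\label{dyn1}\\
\PP_x\big(\overline{X[0,R^\alpha]}\cap K=\emptyset\big)&\le C\,\bV^R_x[K].\label{dyn2}
\end{align}
\end{lemma}

\begin{proof}
By scaling take $R=1$. Choose a smooth $\phi\ge0$ that vanishes on $\overline B_{1/2}$ and satisfies $|z|^\gamma\le\phi(z)\le C|z|^\gamma$ outside $B_1$. Let $L$ be the generator of $X$. Since $\gamma<\alpha$, $L\phi$ is bounded on $B_1$. Apply Dynkin's formula to bounded smooth functions that increase to $\phi$ and agree with it on $B_2$. This gives $\EE_x[\phi(X_\tau)]\le C_\gamma\EE_x[\tau]$, which implies \eqref{dyn1}.

On the event in \eqref{dyn2}, either $\tau>1$ or $X_\tau\notin B_1$. Use Markov's inequality for the first case and \eqref{dyn1} for the second.
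\end{proof}

\begin{lemma}\label{exponent}
The limit $\xi=-\lim_{R\to\infty}\log p(R)/\log R$ exists and satisfies \eqref{strict}. Moreover, $p(R)\le CR^{-\xi}$ for $R>1$, and $p(R)\ge cR^{-\alpha}$ for $R\ge2$.
\end{lemma}

\begin{proof}
Let $H=\{x:x_1>0\}$. We claim that, for $R\ge2$,
\begin{equation}\label{half}
\bM_{1,R}(\cR\subset H)\ge cR^{-\alpha\hat\rho},\qquad\bM_{1,R}(\cR\subset-H)\ge cR^{-\alpha\rho}.
\end{equation}
This is clear for $R\le8$. For $R>8$, let $D=B_R\cap\{x_1>1\}$ and $x\in(2,3)\times(-1,1)^{d-1}$. If $X^{(1)}$ leaves $(1,R)$ upwards, then $X_{\tau_D}\notin B_R$. So \eqref{dyn1} and Proposition \ref{facts}(c) give $R^{-\alpha}\EE_x[\tau_D]\ge cR^{-\alpha\hat\rho}$. Integrating in $x$ proves the first bound, and the second is proved in the same way.

By reflection, $\hat\bM_{1,R}(\cR\subset\mp H)=\bM_{1,R}(\cR\subset\pm H)$. Placing the two paths in opposite half-spaces therefore gives
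\[
p(R)\ge cR^{-2\alpha\min(\rho,\hat\rho)}\ge cR^{-\alpha},\qquad R\ge2.
\]
By \eqref{super}, the function $u\mapsto-\log(c_1^2p(e^u))$ is subadditive, and it is locally bounded on $[\log2,\infty)$. Fekete's lemma shows that $\xi$ exists and that $c_1^2p(R)\le R^{-\xi}$. Since $p$ is bounded, $\xi\ge0$.

For the strict inequality take $R=2^n$ and $1\le k\le n-2$. Glue together three pieces, lying in $A(1,2^k)$, $A(2^k,2^{k+1})$ and $A(2^{k+1},2^n)$. Put the three pieces of $w$ in $H$, $-H$, $H$, and those of $\hat w$ in $-H$, $H$, $-H$. The resulting ranges are disjoint. By \eqref{glue} and \eqref{half}, these pairs have mass at least $c\,2^{-2\alpha\hat\rho n}$.

The value of $k$ can be read off from $w$, as it labels the only annulus in which $w$ visits $-H$. Different values of $k$ therefore give disjoint sets of pairs, and
\[
c\,(n-2)\,2^{-2\alpha\hat\rho n}\le p(2^n)\le C\,2^{-\xi n},\qquad n\ge3.
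\]
This forces $\xi<2\alpha\hat\rho$. Exchanging $H$ and $-H$ gives $\xi<2\alpha\rho$.
\end{proof}

The paths counted by $p$ are not allowed to approach the origin, whereas those counted by $q$ are. The next two lemmas show that this costs only a constant factor. Let $m(y)=(1+|y|)^{-d-\alpha}$ and $\bV^R_m=\int m(y)\bV^R_y\,\dd y$. For closed $K$, put
\[
\Theta(K)=1+\sup_z\EE_z\Big[\int_0^{\tau_{K^c}}m(X_s)\,\dd s\Big]+\sup_z\hat\EE_z\Big[\int_0^{\tau_{K^c}}m(\hat X_s)\,\dd s\Big].
\]
This quantity decreases as $K$ increases.

\begin{lemma}\label{last}
For $R\ge2$ and closed $K$ with $\Theta(K)<\infty$,
\[
\bV^R_m[K]\le C\,\Theta(K)\big(R^{-\alpha}+\bM_{1,R}[K]\big).
\]
\end{lemma}

\begin{proof}
Let $D=B_R\setminus K$ and $D'=A(1,R)\setminus K$, and write $\hat G_Df(y)=\hat\EE_y[\int_0^{\tau_D}f(\hat X_s)\,\dd s]$. By time reversal,
\[
R^\alpha\bV^R_m[K]=\int\hat G_Dm(y)\,\dd y,\qquad
\int\hat G_{D'}m(y)\,\dd y=\int m(y)\,\EE_y[\tau_{D'}]\,\dd y\le R^\alpha\bM_{1,R}[K].
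\]
The strong Markov property at $\tau_{D'}$ gives
\[
\hat G_Dm(y)\le\hat G_{D'}m(y)+\Theta(K)\,\hat\PP_y\big(\hat X_{\tau_{D'}}\in\overline B_1\big).
\]
Choose $\phi\in C_c^\infty(B_2)$ with $0\le\phi\le1$ and $\phi=1$ on $\overline B_1$. Then $|\hat L\phi|\le Cm$. By Dynkin's formula, the last probability is at most $\phi(y)+C\hat G_{D'}m(y)$. Now integrate in $y$.
\end{proof}

\begin{lemma}\label{marker}
For $|x|\le1$ we have $\EE_x[\Theta(\cK_2)]\le C$.
\end{lemma}

\begin{proof}
Proposition \ref{facts}(a) gives $\EE_z[m(X_t)]\le C\min(1,t^{-d/\alpha})$. If $\alpha<d$ this is integrable in $t$, and $\Theta$ is bounded. It remains to treat $d=1\le\alpha$.

Put $k(x)=\log(e+1/|x|)$. Let $\mu$ be a probability measure on a compact set $K\subset\overline B_2$, and let $I(\mu)=\iint k(a-b)\,\mu(\dd a)\mu(\dd b)$. We first show that
\begin{equation}\label{energy}
\Theta(K)\le CI(\mu).
\end{equation}
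By Proposition \ref{facts}(a), $\int_0^\infty e^{-t}g_t\,\dd t\le Ck$. Let $\mathbf e$ be an independent exponential time of mean one, let $f_\varepsilon$ be the convolution of $\mu$ with the uniform density on $(-\varepsilon,\varepsilon)$, where $\varepsilon<1$, and put $Z=\int_1^{1+\mathbf e}f_\varepsilon(X_s)\,\dd s$. For $z\in\overline B_2$,
\[
\EE_z[Z]\ge c,\qquad\EE_z[Z^2]\le C\iint k(a-b)f_\varepsilon(a)f_\varepsilon(b)\,\dd a\,\dd b\le CI(\mu).
\]
The last step holds because the average of $k$ over any interval centred at $x$ is at most $Ck(x)$. By the Cauchy--Schwarz inequality, and on letting $\varepsilon\downarrow0$, the process hits $K$ by time $1+\mathbf e$ with probability at least $c/I(\mu)$.

Now divide time into cycles. In each cycle we wait until $X$ is in $\overline B_2$, and then wait a further time distributed as $1+\mathbf e$. From $z\notin\overline B_2$ the process jumps into $B_2$ at rate at least $c\,m(z)$. So each cycle contributes at most $C$ to the expectation of $\int m(X_s)\,\dd s$. Each cycle also hits $K$ with conditional probability at least $c/I(\mu)$. The same is true of $\hat X$, and \eqref{energy} follows.

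Let $\mu_j$ be the normalised occupation measure of $X$ on $[0,2^{-j}]$. Since $X_1$ has a bounded density, scaling gives $\|k(X_{s+h}-X_s)\|_{L^2}\le C\log(e+1/h)$ for $h\le1$. By Minkowski's inequality, $\|I(\mu_j)\|_{L^2}\le C(1+j)$. Let $J$ be the least $j\ge0$ with $2^{-j}<\tau_{B_2}$. Dynkin's formula gives $\PP_x(\tau_{B_2}\le t)\le Ct$, so $\PP_x(J=j)\le C2^{-j}$. The measure $\mu_J$ is carried by $\cK_2$, and therefore
\[
\EE_x[\Theta(\cK_2)]\le C\,\EE_x[I(\mu_J)]\le C\sum_{j\ge0}(1+j)2^{-j/2}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{order}]
Let $R\ge2$, and let $\xi$ be as in Lemma \ref{exponent}. For fixed distinct $x,y\in B_1$ we have $\langle\bV^1_x,\hat\bV^1_y\rangle>0$. Hence \eqref{glue} gives $q(R)\ge c\,p(R)$.

\medskip
We next prove that $q(R)\le Cp(R)$. Let $|x|,|y|\le1$ and $\sigma=\tau_{B_2}$. Under $\bV^R_x$, the paths of lifetime at most $\sigma+1$ have mass at most $CR^{-\alpha}$. So the pairs containing such a path contribute at most $CR^{-\alpha}$.

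Given the path before $\sigma$, the position $X_\sigma$ has density proportional to $\nu(\cdot-X_{\sigma-})$ on $B_2^c$, with normalising constant at least $c$. Since $g_1\le Cm$ and $m*m\le Cm$, the conditional density of $X_{\sigma+1}$ is at most $Cm$. Thus, given $\cK_2$ and $\hat\cK_2$, the parts $w,\hat w$ of the two paths after these times are dominated by $C\,\bV^R_m\otimes\hat\bV^R_m$.

Disjointness requires that $w$ avoids $\hat\cK_2\cup\cR(\hat w)$ and that $\hat w$ avoids $\cK_2$. Apply Lemma \ref{last} first to $w$ and then to $\hat w$. The mass of such pairs is at most
\[
C\,\Theta(\hat\cK_2)\Big(R^{-\alpha}+\int\hat\bV^R_m[\cK_2\cup\cR(w)]\,\bM_{1,R}(\dd w)\Big)
\le C\,\Theta(\hat\cK_2)\,\Theta(\cK_2)\big(R^{-\alpha}+p(R)\big).
\]
Take expectations, using independence and Lemma \ref{marker}. Since $R^{-\alpha}\le Cp(R)$, we obtain $q(R)\le Cp(R)\le CR^{-\xi}$.

\medskip
It remains to bound $p$ from below. Let $S\ge2$ and $T=RS$, and fix $\gamma\in(\xi,\alpha)$. By Lemma \ref{exponent}, $p(u)\ge cu^{-\gamma}$ for $u\ge2$. We claim that
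\begin{equation}\label{over}
\langle\bV^T_{x'},\hat\bV^T_{y'}\rangle\le Cp(S)\,(|x'|/R)^\gamma\,(|y'|/R)^\gamma,\qquad|x'|,|y'|\ge R.
\end{equation}
Put $u=2\max(|x'|,|y'|)/R\ge2$. If $u\le S/2$, then by scaling and \eqref{super} the left-hand side is at most
\[
q(S/u)\le Cp(S/u)\le Cp(S)/p(u)\le Cp(S)u^\gamma .
\]
If $u>S/2$, it is at most $C\le Cp(S)S^\gamma\le Cp(S)u^\gamma$. This proves \eqref{over}.

Now consider $\langle\bV^T_x,\hat\bV^T_y\rangle$ with $|x|,|y|\le1$. Suppose first that both paths leave $B_R$. We keep only two requirements: the parts before the exits are disjoint, and so are the parts after the exits. Bound the later parts by the strong Markov property and \eqref{over}, and then apply \eqref{dyn1} to each earlier part in turn. This contribution is at most $Cp(S)q(R)$.

Suppose instead that one path stays in $B_R$. On such paths $\bV^T_x=S^{-\alpha}\bV^R_x$. For the other path, the strong Markov property and \eqref{dyn1} give $\hat\bV^T_y[K]\le C\hat\bV^R_y[K]$. So this contribution is at most $CS^{-\alpha}q(R)\le Cp(S)q(R)$.

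Altogether $p(RS)\le Cq(RS)\le Cp(R)p(S)$. Hence $p(S^n)\le(Cp(S))^n$. Taking $n$-th roots and letting $n\to\infty$ gives $S^{-\xi}\le Cp(S)$.
\end{proof}

To pass to exit probabilities, we need to know that the paths rarely leave $B_R$ from close to its boundary.

\begin{lemma}\label{edge}
There is a function $\varepsilon(\delta)$, tending to $0$ as $\delta\downarrow0$, such that for $|x|\le R/4$ and closed $K$,
\[
\PP_x\big(\cK_R\cap K=\emptyset,\ |X_{\tau_{B_R}-}|>(1-\delta)R\big)\le\varepsilon(\delta)\,\bV^R_x[K].
\]
\end{lemma}

\begin{proof}
Take $R=1$, $\delta<\eta<1/4$ and $D=B_{1/2}\setminus K$. On the event in question, $X_{\tau_D}\in B_1\setminus B_{1/2}$. By the compensation formula, the probability that $X_{\tau_D}\in B_1\setminus B_{1-\eta}$ is at most $C\eta\,\EE_x[\tau_D]$. By the strong Markov property and \eqref{dyn1}, the rest of the event has probability at most
\[
C\,\EE_x[\tau_D]\sup_{|z|\le1-\eta}\PP_z\big(|X_{\tau_{B_1}-}|>1-\delta\big).
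\]
For fixed $\eta$, the supremum tends to $0$ with $\delta$, by Proposition \ref{facts}(b) and scaling. Finally, $\EE_x[\tau_D]\le\bV^1_x[K]$ and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
We use a renewal decomposition in the manner of Kesten's irreducible bridges \cite{Kes}, made exact by the splitting device of Nummelin \cite{Num}. By scaling we may suppose that $a=1$ and $x,y\in B_1$. We regard $F$ as a condition on the parts of two paths before they first leave $B_1$, taking the whole path if it never leaves.

Fix $b\in(1,2]$ and put $r_n=b^n$. In this proof constants may depend on $b$. Let $\bN_n$ be the restriction of $\bV^{r_n}_x\otimes\hat\bV^{r_n}_y$ to disjoint pairs. For $i<n$, let $\bU_{i,n}$ be the restriction of $\bM_{r_i,r_n}\otimes\hat\bM_{r_i,r_n}$ to disjoint pairs in which both paths start in $A(r_i,r_{i+1})$.

Say that a path \emph{splits at level $j\ge0$} if it equals $w'\oplus w''$, where
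\[
\cR(w')\subset B_{r_j},\qquad\cR(w'')\cap\overline B_{r_j}=\emptyset,\qquad w''_0\in A(r_j,r_{j+1}).
\]
If both paths of a pair split at level $j$, we \emph{mark} that level with probability
\[
\frac{c_1|w''_0|^{-d-\alpha}}{\nu(w''_0-w'_*)}\cdot\frac{c_1|\hat w''_0|^{-d-\alpha}}{\hat\nu(\hat w''_0-\hat w'_*)}\le1,
\]
independently for different $j$. This rule is invariant under scaling by $b$.

By \eqref{split}, on the event that level $j$ is marked, the inner and outer pairs have joint measure
\[
c_1^2\,\bN_j\otimes\bU_{j,n}\ \text{ under }\bN_n,\qquad c_1^2\,\bU_{i,j}\otimes\bU_{j,n}\ \text{ under }\bU_{i,n}.
\]
On this event, splitting at a lower level depends only on the inner pair, and so does $F$. Splitting at a higher level depends only on the outer pair.

Write $O$ for the event that no level is marked, and $\mu(1)$ for the total mass of $\mu$. Define $u_0=1$ and
\begin{align*}
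u_n&=c_1^2r_n^\xi\,\bU_{0,n}(1), & f_n&=c_1^2r_n^\xi\,\bU_{0,n}(O), & n&\ge1,\\
v_n&=r_n^\xi\,\bN_n(F), & a_n&=r_n^\xi\,\bN_n(F\cap O), & n&\ge0.
\end{align*}
Decomposing at the lowest mark gives
\[
u_n=\sum_{j=1}^nf_ju_{n-j}\quad(n\ge1),\qquad v_n=\sum_{j=0}^na_ju_{n-j}\quad(n\ge0).
\]
For $n\ge2$, \eqref{glue} gives $c_1^2p(b)p(r_{n-1})\le\bU_{0,n}(1)\le p(r_n)$. Also $f_1=u_1>0$. By Proposition \ref{order}, it follows that $c\le u_n\le C$ and $v_n\le C$. Theorem \ref{renewal} in the Appendix shows that $\sum f_n=1$ and that $u_n$ converges. Since $u_n\ge c$ and $v_n\le C$, we have $\sum a_n<\infty$. Hence $v_n$ converges too.

Let $\kappa(z)=\int_{|y'|\ge1}\nu(y'-z)\,\dd y'$ for $z\in B_1$. By Proposition \ref{facts}(b) and the compensation formula,
\begin{equation}\label{kappa}
\PP_{x,y}(F\cap E_{r_n})=\bN_n\big[\kappa(w_*/r_n)\,\hat\kappa(\hat w_*/r_n);\,F\big].
\end{equation}
Let $s_n^\delta$ be $r_n^\xi$ times the right-hand side, with $\kappa$ and $\hat\kappa$ replaced by $0$ outside $\overline B_{1-\delta}$. The truncated functions are bounded. Decomposing at the highest mark therefore gives
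\[
s_n^\delta=a_n^\delta+\sum_{j=0}^{n-1}v_j\,e^\delta_{n-j},\qquad\text{where } 0\le a^\delta_n\le C_\delta a_n\ \text{ and }\ 0\le e^\delta_k\le C_\delta f_k .
\]
So $s_n^\delta$ converges as $n\to\infty$. Apply Lemma \ref{edge} to one path and \eqref{dyn1} to the other. For $r_n\ge4$ this gives
\[
0\le r_n^\xi\,\PP_{x,y}(F\cap E_{r_n})-s_n^\delta\le C\varepsilon(\delta)\,r_n^\xi q(r_n)\le C\varepsilon(\delta).
\]
Hence $r_n^\xi\,\PP_{x,y}(F\cap E_{r_n})$ converges to a finite limit.

The events $E_R$ decrease in $R$. So the upper limit of $R^\xi\PP_{x,y}(F\cap E_R)$ is at most $b^{2\xi}$ times its lower limit. Letting $b\downarrow1$ shows that the limit exists. When $F$ is the sure event the limit is positive, by \eqref{kappa}, the bound $\kappa,\hat\kappa\ge c$, \eqref{glue} and Proposition \ref{order}. This proves (a), and (b) follows on taking ratios.
\end{proof}

\section{Nested cubes and the proof of Theorem \ref{two}}

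The upper bounds in Theorem \ref{two} come from a first moment estimate. For the lower bounds we find a Galton--Watson tree of cubes whose limit set consists of cut points. Embedded trees were used for the Brownian frontier in \cite{BJPP}. In our setting the jumps make the branching exact.

Let $\Pi$ be the measure $\bW(\,\cdot\,;\cR\subset B_1)$, normalised to be a probability.

\begin{proposition}\label{cantor}
Let $s<\alpha-\xi$. With positive $\Pi$-probability, the image under $w$ of its cut times on $[0,\ell]$ has dimension greater than $s$.
\end{proposition}

Fix an integer $n\ge12$ and put $r=1/n$. Constants in this section do not depend on $n$. A \emph{centre} is a point $z\in6r\mathbb Z^d$ with $|z|\le1/2$. The cubes $z+B_{3r}$ are disjoint and lie in $B_1$.

We call a centre $z$ \emph{good} for a path $w$ if $w=w^-\oplus w^0\oplus w^+$, where
\begin{enumerate}
\item[(i)] $\cR(w^0)\subset z+B_r$;
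\item[(ii)] $\cR(w^-)$ and $\cR(w^+)$ are disjoint from each other and from $z+\overline B_{2r}$;
\item[(iii)] the end point of $w^-$ and the starting point of $w^+$ lie in $z+A(2r,3r)$.
\end{enumerate}
This decomposition is unique, and we call $w^0$ the \emph{inner path} at $z$. The two joining jumps have length between $r$ and $4r$. At each of them, therefore,
\begin{equation}\label{jumps}
c\,r^{-d-\alpha}\le\nu\le Cr^{-d-\alpha}.
\end{equation}

\begin{lemma}\label{mean}
Under $\Pi$, the expected number of good centres is at least $c\,n^{\alpha-\xi}$.
\end{lemma}

\begin{proof}
Let $\bW'$ be the restriction of $\bW$ to paths that start in $A(2r,3r)$ and have range in $A(2r,1/2)$. On such paths $\bM_{2r,1/2}\le Cr^{-d}\,\bW'$. By \eqref{glue} and Proposition \ref{order},
\[
\langle\bW',\hat\bW'\rangle\ge c\,r^{2d}\,p(3/2)\,p(n/6)\ge c\,r^{2d+\xi}.
\]
By scaling, $\bW(\cR\subset B_r)=c\,r^{d+\alpha}$. Note that $z+A(2r,1/2)\subset B_1$ for every centre $z$. Apply \eqref{split} twice, use \eqref{jumps}, and reverse the time of $w^-$. This gives
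\[
\Pi(z\text{ is good})\ge c\,r^{-2(d+\alpha)}\,r^{d+\alpha}\,r^{2d+\xi}=c\,r^{d-\alpha+\xi}.
\]
There are at least $c\,r^{-d}$ centres.
\end{proof}

Let $\Pi_z$ be the measure $\bW(\,\cdot\,;\cR\subset z+B_r)$, normalised to be a probability. It is a scaled and translated copy of $\Pi$.

\begin{lemma}\label{indep}
Condition, under $\Pi$, on the set of good centres, the order in which they are visited, and the pieces of $w$ outside their inner paths. Then the inner paths are independent, and the law of the one at $z$ is at least $c_2\Pi_z$, for a constant $c_2>0$.
\end{lemma}

\begin{proof}
Suppose that $z$ is good, and replace its inner path by any other path in $z+B_r$. Clearly $z$ stays good. We claim that every other good centre $z'$ stays good as well.

The inner path at $z$ avoids $z'+B_{3r}$. So it lies within one of the two outer pieces of the decomposition at $z'$, and by (iii) it is not adjacent to the inner path at $z'$. No other part of $w$ visits $z+B_r$, so the replacement creates no intersection between these two outer pieces. This proves the claim. Since the replacement can be undone, it does not change the set of good centres.

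Now fix $z_1,\dots,z_k$. On the event that these are the good centres, in this order, we can write uniquely
\[
w=v^0\oplus w^1\oplus v^1\oplus\dots\oplus w^k\oplus v^k,\qquad\cR(w^i)\subset z_i+B_r .
\]
We have just seen that the event places no further condition on $w^1,\dots,w^k$. By \eqref{split}, given $v^0,\dots,v^k$, the paths $w^i$ are independent, with laws proportional to
\[
\nu(w^i_0-v^{i-1}_*)\,\nu(v^i_0-w^i_*)\,\Pi_{z_i}(\dd w^i).
\]
The result follows from \eqref{jumps}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cantor}]
By Lemma \ref{indep} we may enlarge the probability space and \emph{retain} each good centre independently with probability $c_2$, in such a way that the following holds. Given the set of retained centres, their inner paths are independent, with laws $\Pi_z$.

Repeat the construction for each of these inner paths, after rescaling, and continue indefinitely. We obtain a random family of nested cubes, as in Theorem \ref{fractal}. By Lemma \ref{mean}, the mean number of children is $m_n\ge c\,n^{\alpha-\xi}$. Since $\xi<\alpha$, we can choose $n$ so that $\log m_n/\log n>\max(s,0)$. With positive probability, the limit set then has dimension greater than $s$.

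Let $x$ be a point of the limit set, and let $B_1=S_0\supset S_1\supset\cdots$ be the cubes that shrink to it. The path visits $S_k$ during a single interval $[s_k,t_k)$. The $s_k$ increase strictly and the $t_k$ decrease strictly. On the intersection of these intervals the path equals $x$. Almost surely the path is not constant on any interval, so the intersection is a single time $t$, and $w_t=x$.

Let $w_k^-$ and $w_k^+$ be the outer pieces that arise when the path in $S_{k-1}$ is decomposed at $S_k$. Every value and left limit of $w$ at a time before $t$ lies in some $\cR(w_k^-)$. Every value and left limit at a time after $t$ lies in some $\cR(w_l^+)$. If $k=l$, these two sets are disjoint by (ii). If $k\ne l$, they are disjoint because $\cR(w_k^\pm)\subset S_{k-1}\setminus S_k$. Thus $t$ is a cut time on $[0,\ell]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Apply \eqref{dyn2} to each path in turn, and then Proposition \ref{order}. For $|z|\le1$ and $R\ge2$, this bounds by $CR^{-\xi}$ the probability under $\PP_{z,0}$ that the closed ranges up to time $R^\alpha$ are disjoint. By scaling, for all $z\ne0$ and $t>0$,
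\begin{equation}\label{time}
\PP_{z,0}\big(\overline{X[0,t]}\cap\overline{\hat X[0,t]}=\emptyset\big)\le C|z|^\xi\,t^{-\xi/\alpha}.
\end{equation}

Fix $\delta>0$, and let $\cC_\delta$ be the set of $t\ge2\delta$ that are cut times on $[t-2\delta,t+2\delta]$. Let $\varepsilon<\delta/3$ and $s\ge\delta$. If $\cC_\delta$ meets $[s+\varepsilon,s+2\varepsilon]$, then the closed ranges of $X$ on $[s-\delta,s]$ and on $[s+3\varepsilon,s+3\varepsilon+\delta]$ are disjoint. Reverse time on the first of these intervals and use the independence of increments. By \eqref{time}, the probability is at most
\[
C\delta^{-\xi/\alpha}\,\EE_0\big[|X_{3\varepsilon}|^\xi\big]\le C(\varepsilon/\delta)^{\xi/\alpha}.
\]
The moment is finite because $\xi<\alpha$.

So in any bounded range of times, the expected number of intervals $[j\varepsilon,(j+1)\varepsilon]$ that meet $\cC_\delta$ is $O(\varepsilon^{\xi/\alpha-1})$. Hence $\dim\cC_\delta\le1-\xi/\alpha$ almost surely. Taking the union over rational $\delta$ gives $\dim\cC\le1-\xi/\alpha$.

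Now let $s<\alpha-\xi$. By Proposition \ref{cantor} and Fubini's theorem, there is $\ell>0$ such that, with positive probability, the cut times of $X$ on $[0,\ell]$ have an image of dimension greater than $s$. This event depends only on the increments. By scaling and stationarity, it has the same probability for every interval. Any open interval $I$ contains infinitely many disjoint subintervals, and the corresponding events are independent. So $\dim X(\cC\cap I)>s$ almost surely.

Let $s\uparrow\alpha-\xi$, and let $I$ range over the intervals with rational end points. Together with Theorem \ref{HP}, this shows that almost surely, for every $I$,
\[
\alpha-\xi\le\dim X(\cC\cap I)\le\alpha\dim(\cC\cap I)\le\alpha-\xi .
\]
All of these inequalities are therefore equalities, and $\alpha-\xi>0$ by \eqref{strict}.
\end{proof}

\section*{Appendix: Renewal sequences and random fractals}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
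\setcounter{theorem}{0}

We record three classical results in the form in which they were used.

\begin{theorem}\label{renewal}
Let $f_n\ge0$ with $f_1>0$. Let $u_0=1$ and $u_n=\sum_{j=1}^nf_ju_{n-j}$ for $n\ge1$. If $(u_n)$ is bounded above and bounded away from zero, then $\sum f_n=1$ and $(u_n)$ converges.
\end{theorem}

Indeed, the generating functions satisfy $\sum u_ns^n=(1-\sum f_ns^n)^{-1}$. The left-hand side is finite for $s<1$ and diverges as $s\uparrow1$, so $\sum f_n=1$. Convergence is then the Erd\H{o}s--Feller--Pollard theorem; see \cite[Chapter XIII]{Fel}.

\begin{theorem}[\cite{Fal,MW}]\label{fractal}
Start from a cube. Let each cube produce a random family of subcubes, smaller by a factor $1/n$ and with disjoint closures. Suppose that these families are independent and, after rescaling, identically distributed, with mean size $m_n>1$. Then with positive probability the construction never dies out. On that event, the limit set almost surely has dimension $\log m_n/\log n$.
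\end{theorem}

\begin{theorem}[\cite{HP}]\label{HP}
If $X$ is strictly $\alpha$-stable, then almost surely $\dim X(E)\le\alpha\dim E$ simultaneously for all $E\subset[0,\infty)$.
\end{theorem}

\end{document}
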